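\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,multirow}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{note}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Sold}{S_{\mathrm{old}}}
\newcommand{\Snew}{S_{\mathrm{new}}}
\algrenewcommand\algorithmicforall{\textbf{foreach}}

\title{Submodular Maximization Over a Matroid in $3/\eps$ Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a submodular function over a matroid of rank $r$ when the ground set is streamed in adversarial order. Our main result is a $k$-pass algorithm for monotone functions with approximation ratio $1-(1-1/(k+7))^k$. Hence $\lceil 3/\eps\rceil$ passes give a $(1-1/e-\eps)$-approximation, and this can be done in polynomial time. The algorithm holds only two independent sets and the arriving element. For nonnegative functions that need not be monotone, we get a $(1/e-\eps)$-approximation in $\lceil 6/\eps\rceil$ passes.

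These results compare with the best earlier ones that we know of as follows:
\begin{itemize}
\item Feldman, Liu, Norouzi-Fard, Svensson, and Zenklusen~\cite{flnsz} reach $1-1/e-\eps$ with $O(1/\eps^3)$ passes and $O(r/\eps)$ stored elements, while we need $\lceil 3/\eps\rceil$ passes and $2r+1$ elements;
\item Huang, Thiery, and Ward~\cite{htw} use $O(1/\eps)$ passes, but their ratio is $1/2-\eps$ for monotone functions and about $0.22$ for non-monotone functions.
\end{itemize}
Up to a constant factor, our number of passes for an arbitrary matroid equals the best number known for a cardinality constraint.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Maximizing a monotone submodular function over a matroid is a basic problem of combinatorial optimization; maximum coverage and submodular welfare are special cases. We study it in the semi-streaming model. The $n$ elements of the ground set arrive in an adversarial order, and the algorithm may store a number of them that is nearly linear in the rank $r$ of the matroid. The ratio to aim for is $1-1/e$. It is attained offline~\cite{ccpv}, and beating it by a constant takes superpolynomially many queries~\cite{nw} or, in a constant number of passes, $\Omega(n/r^2)$ space~\cite{mv}. One pass cannot even beat $1/2$~\cite{fnsz}. So we ask how many passes it takes to get within $\eps$ of $1-1/e$.

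For a cardinality constraint, $O(1/\eps)$ passes suffice: Norouzi-Fard et al.~\cite{salsa} get arbitrarily close to $1-(1-1/(k+1))^k$ in $k$ passes. Their algorithm compares each element with a single global threshold, and a general matroid has no such threshold. For matroids, Huang, Thiery, and Ward~\cite{htw} showed that $O(1/\eps)$ passes give $1/2-\eps$. Feldman et al.~\cite{flnsz} then reached $1-1/e-\eps$, but with $O(1/\eps^3)$ passes. In this work, we close the gap between the two constraints. We get the ratio $1-(1-1/(k+7))^k$ in $k$ passes for every matroid.

\paragraph{Technical overview:}
Our algorithm resembles the one that Kale and Tirodkar~\cite{kt} used for maximum matching. They keep a main solution together with a small support set, act on an edge as soon as it arrives, and charge the optimal edges they miss to what they stored. Their passes are not identical. Each pass has its own parameter, chosen so that one recurrence gives an explicit $O(1/\eps)$ bound on the number of passes.

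For us, the main solution is an independent set $B$, and the support set is a second independent set $S$. In pass $i$, we think of each element of $B$ as present with probability $(i-1)\delta$, where $\delta\approx 1/k$. We improve $S$ by swaps, and after the pass we merge it into $B$ with weight $1/i$. Thus a pass makes one step of the continuous greedy algorithm~\cite{ccpv}. The swapping routine is a known one~\cite{ck,cgq,htw}: an arriving element evicts a stored one if it is better by a factor of $1+\beta$.

Such a pass has two sources of relative error. Rejected elements may be slightly better than stored ones, which costs $\beta$. Also, evicted elements may have hidden the value of optimal ones, which costs $\delta/\beta$ times the progress made during the pass. If $S$ starts out empty, then all of its value is progress, and the error is about $\sqrt\delta$. This already gives $O(1/\eps^2)$ passes. To do better, we would like to start from the previous support set. But that set may be nearly worthless once it has been merged into $B$.

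The new idea is to value $S$ by what it would gain if we kept using it for a \emph{geometrically distributed} number of steps. This distribution is memoryless, so the value of $S$ equals the gain of one step plus half of its value in the next pass. For $\beta\approx 3\delta$, the guarantee of the next pass contains half of the starting value of $S$ as well. The two terms cancel, and the total error is $O(\delta)$.

\paragraph{Our results:}
Table~\ref{tab:1} lists our results next to earlier ones. Ratios are in expectation, and our algorithms run in polynomial time (Section~\ref{sec:sampling}). The bound in our main theorem is explicit for every $k$; for example, it exceeds $1/2$ at $k=15$. We prove no lower bound on the number of passes, and we do not improve the known ratios for one or two passes.

\begin{table}[h]
\caption{Semi-streaming algorithms for adversarial order.}
\label{tab:1}
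\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Results & Approx & \# Passes\\ \hline\hline
Monotone, cardinality & Norouzi-Fard et al.~\cite{salsa} & $1-1/e-\eps$ & $O(1/\eps)$\\ \hline
\multirow{4}{*}{Monotone, matroid}
 & Feldman et al.~\cite{flnsz} & $0.3178$ & $1$\\ \cline{2-4}
 & Huang et al.~\cite{htw} & $1/2-\eps$ & $O(1/\eps)$\\ \cline{2-4}
 & Feldman et al.~\cite{flnsz} & $1-1/e-\eps$ & $O(1/\eps^3)$\\ \cline{2-4}
 & This work (Section~\ref{sec:main}) & $1-1/e-\eps$ & $\lceil 3/\eps\rceil$\\ \hline
\multirow{3}{*}{Non-monotone, matroid}
 & Feldman et al.~\cite{flnsz} & $0.1921$ & $1$\\ \cline{2-4}
 & Huang et al.~\cite{htw} & $\approx 0.22-\eps$ & $O(1/\eps)$\\ \cline{2-4}
 & This work (Section~\ref{sec:nonmon}) & $1/e-\eps$ & $\lceil 6/\eps\rceil$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Related Work}
Badanidiyuru et al.~\cite{bmkk} gave a one-pass $(1/2-\eps)$-approximation for a cardinality constraint. For a matroid, Chakrabarti and Kale~\cite{ck} and Chekuri, Gupta, and Quanrud~\cite{cgq} obtained $1/4$ in one pass by swapping. Huang et al.~\cite{htw} repeat such a pass with a shrinking margin $\beta$, and they bound the evicted weight by the progress of the pass; we use this bound too. The multi-pass algorithm of Feldman et al.~\cite{flnsz} is the closest work to ours. It also simulates continuous greedy, but it runs a multi-pass local search for every step. Buchbinder, Feldman, Liu, and Sarkar~\cite{bfls} recently gave one-pass and multi-pass algorithms for streams in \emph{random} order, which is an assumption we do not make.

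We borrow several tools from offline algorithms. Merging is the swap rounding of Chekuri, Vondr\'ak, and Zenklusen~\cite{cvz}. The operation $\oplus$ and the target $1/e$ come from the measured continuous greedy algorithm of Feldman, Naor, and Schwartz~\cite{fns}; a better offline ratio of $0.401$ is known for non-monotone functions~\cite{bf}. Local search on an average over random subsets of the solution is due to Filmus and Ward~\cite{fw}. They use one fixed average, whereas ours is tied to the step size and moves with the pass. A fractional solution that is a scaled independent set also appears in the work of Ganz Rozenman et al.~\cite{gkss}.

For maximum matching itself, Assadi, Jiang, and Xiang~\cite{ajx} showed that one pass cannot beat $1/2$, and Terao~\cite{terao} and Chen~\cite{chen} gave $(1-\eps)$-approximations for general graphs in $O(1/\eps^2)$ passes.

\subsection{Organization of the Paper}
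Section~\ref{sec:prelim} fixes notation and describes merging. Section~\ref{sec:swap} analyzes one pass of swapping. Section~\ref{sec:simple} turns this into a simple algorithm with $O(1/\eps^2)$ passes, and Section~\ref{sec:main} contains the main result. Section~\ref{sec:nonmon} treats non-monotone functions. The polynomial time implementation is in the appendix.

\section{Preliminaries}
\label{sec:prelim}

The input is a ground set $N$ of size $n$, a matroid of rank $r\ge1$ on $N$, and a submodular function $f:2^N\to\mathbb{R}_{\ge0}$. The algorithm knows $n$ and $r$. It may query $f$ and test independence only on sets of stored elements. The order of the stream is arbitrary and may change between passes. Loops are dropped on arrival, so we assume that there are none. We write $X+u$ for $X\cup\{u\}$ and $h(u\mid X)$ for $h(X+u)-h(X)$. We fix an independent set $O$ that maximizes $f$, and let $\OPT:=f(O)$.

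For $x\in[0,1]^N$, the random set $R(x)$ contains each $u$ independently with probability $x_u$. The \emph{multilinear extension} of a set function $h$ is $H(x):=\E[h(R(x))]$, and that of $f$ is denoted by $F$. Define $x\oplus z$ by
\[
(x\oplus z)_u:=1-(1-x_u)(1-z_u)\,.
\]
The union of independent draws of $R(x)$ and $R(z)$ is distributed as $R(x\oplus z)$, and $x\oplus z\le x+z$. We use the following standard facts; see~\cite{ccpv,von}.

\begin{note}
\label{obs:facts}
Let $h$ be submodular with multilinear extension $H$.
\begin{enumerate}[label=(\roman*)]
\item The derivative $\partial_uH(z)$ does not depend on $z_u$ and is nonincreasing in the other coordinates. Hence $H$ is concave along nonnegative directions and convex along directions $\one_{\{u\}}-\one_{\{u'\}}$. If $h$ is monotone, then $\partial_uH\ge0$.
\item For every $v\in[0,1]^N$, we have $H(v)\ge\int_0^1h(\{u:v_u\ge t\})\,dt$.
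\item For any random pair of sets $(Y,Z)$, the function $X\mapsto\E[h(Y\cup(X\cap Z))]$ is submodular. It is monotone if $h$ is.
\end{enumerate}
\end{note}

\begin{lem}[Swap rounding~\cite{cvz}]
\label{lem:merge}
There is a randomized polynomial time procedure $\textsc{Merge}(B,S,\alpha)$ that takes independent sets $B,S$ and $\alpha\in[0,1]$, and returns an independent set $B'\subseteq B\cup S$ with the following property. If $H$ is the multilinear extension of a submodular function, $c\in[0,1]$, and $v\in[0,1-c]^N$, then
\[
\E[H(v+c\one_{B'})]\ge H\big(v+c(1-\alpha)\one_B+c\alpha\one_S\big)\,.
\]
\end{lem}
\begin{proof}
Add $r$ dummy elements that $H$ ignores. Call a set independent if it has at most $r$ elements and its non-dummy part is independent; this is a matroid. Pad copies of $B$ and $S$ to bases with dummies.

While $B\ne S$, pick $b\in B\setminus S$. By the symmetric exchange property~\cite{brualdi}, there is $s\in S\setminus B$ such that $B-b+s$ and $S-s+b$ are both bases. With probability $\alpha$, replace $B$ by $B-b+s$; otherwise, replace $S$ by $S-s+b$. The vector $(1-\alpha)\one_B+\alpha\one_S$ moves along $\one_{\{s\}}-\one_{\{b\}}$, and its expected change is zero. By Observation~\ref{obs:facts}(i), the right hand side of the claim does not decrease in expectation. After at most $r$ steps $B=S$, and we return this set without its dummies.
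\end{proof}

The procedure works on copies, so it leaves the caller's set $S$ unchanged.

\section{Analyzing One Pass of Swapping}
\label{sec:swap}

Algorithm~\ref{alg:swap} is a version of the swapping routine of~\cite{ck,cgq,htw}. It takes a submodular function $\phi$ with $\phi(\emptyset)=0$, an independent starting set $\Sold$, and a margin $\beta>0$. The call $\textsc{Weigh}(u,S)$ returns a number in the interval
\[
[\,\phi(u\mid S),\ \phi(u\mid S)+\eta\,]\,.
\]
The error $\eta\ge0$ is needed only for Section~\ref{sec:sampling}, and the reader may take $\eta=0$ until then. The weight of an element does not change while it stays in $S$.

\begin{algorithm}[!ht]
\caption{~One pass of swapping}
\label{alg:swap}
\begin{algorithmic}[1]
\Function{Swap-Pass}{$\phi,\Sold,\beta$}
\State $S\gets\emptyset$
\ForAll{$u\in\Sold$} \Comment{before reading the stream}
\State $w(u)\gets\textsc{Weigh}(u,S)$; if $w(u)>0$, then $S\gets S+u$.
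\EndFor
\ForAll{element $u$ in the stream that is not currently in $S$}
\State $w(u)\gets\textsc{Weigh}(u,S)$
\If{$S+u$ is independent}
\State If $w(u)>0$, then $S\gets S+u$.
\Else
\State Let $C$ be the circuit in $S+u$, and let $b$ be a lightest element of $C-u$.
\State If $w(u)>(1+\beta)w(b)$, then $S\gets S-b+u$. \Comment{$b$ is evicted}
\EndIf
\EndFor
\State Return $\Snew:=S$.
\EndFunction
\end{algorithmic}
\end{algorithm}

The set $S$ is always independent, and all weights in it are positive. Let $W_0$ be its total weight after the first loop, and let $W$ be its total weight at the end. Let $A$ be the set of all elements that belong to $S$ at some time. The set $A$ is used only in the analysis.

\begin{lem}
\label{lem:swap}
Algorithm~\ref{alg:swap} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\phi(\Sold)\le W_0\le W\le\phi(\Snew)+r\eta$.
\item $\phi(A)\le W+(W-W_0)/\beta$.
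\item There are sets $X_o\subseteq A-o$, for $o\in O$, such that $\sum_{o\in O}\phi(o\mid X_o)\le(1+\beta)W$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) In the first loop, each $u\in\Sold$ is weighed against a subset of its predecessors in $\Sold$. By submodularity, $\phi(\Sold)$ is at most the sum of these weights. Only nonpositive weights are dropped, so $\phi(\Sold)\le W_0$. Every later change raises the total weight, so $W_0\le W$. Now order $\Snew$ by the time of last insertion. Each $u\in\Snew$ was weighed against a superset of its predecessors, so its marginal value over them is at least $w(u)-\eta$. Summing gives the last inequality.

(b) Order $A$ by the time of first insertion. At that time, each element was weighed against a subset of its predecessors. So $\phi(A)$ is at most the total weight of all insertions, which is $W$ plus the total weight of all evictions. Evicting $b$ raises the weight of $S$ by more than $\beta w(b)$. Hence the evictions weigh at most $(W-W_0)/\beta$.

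(c) For $t>0$, let $S^t:=\{b\in S:w(b)\ge t\}$. The span of $S^t$ never shrinks. Indeed, if an element $b$ with $w(b)\ge t$ is evicted, then all elements of $C-b$ have weight at least $t$, and they span $b$.

Consider the moment just after $o\in O$ has arrived and been processed. Let $w_o$ be its latest weight, and let $X_o\subseteq A-o$ be the set against which this weight was computed. Then $\phi(o\mid X_o)\le w_o$. If $w_o>0$, then either $o\in S$, or $o$ closes a circuit whose other elements all have weight at least $w_o/(1+\beta)$. In both cases, $S^t$ spans $o$ whenever $0<t\le w_o/(1+\beta)$, and it still does so at the end of the pass. Since $O$ is independent, for every $t>0$,
\[
|\{o\in O:w_o\ge(1+\beta)t\}|\le|\Snew^t|\,.
\]
Integrating over $t$ gives $\sum_{o\in O}\max\{w_o,0\}\le(1+\beta)W$.
\end{proof}

\section{A Simple Multi Pass Algorithm}
\label{sec:simple}

We now choose the function $\phi$. Let $x\in[0,1]^N$, and let $P$ be a random variable with values in $(0,1]$, which we call the \emph{step}. Define
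\begin{equation}
\label{eq:phi}
\phi_{x,P}(S):=\E_P[F(x\oplus P\one_S)]-F(x)\,.
\end{equation}
This function vanishes on $\emptyset$, and it is submodular by Observation~\ref{obs:facts}(iii). Evaluating it requires only the elements of $S$ and of the support of $x$. The simple algorithm uses a constant step. We state the next two lemmas for a random step because later sections need that.

\begin{lem}
\label{lem:general}
Run Algorithm~\ref{alg:swap} with $\phi=\phi_{x,P}$, and let $G(z):=F(x\oplus z)$. Then
\begin{equation}
\label{eq:grad}
\E\Big[P\sum_{o\in O}\partial_oG(P\one_A)\Big]\le(1+\beta)W\,.
\end{equation}
Also, if $q$ is nonnegative and nondecreasing on the range of $P$, and $\E[q(P)]<\infty$, then
\begin{equation}
\label{eq:cheb}
\E[q(P)\,G(P\one_A)]\le\E[q(P)]\,F(x)+\frac{\E[Pq(P)]}{\E[P]}\Big(W+\frac{W-W_0}{\beta}\Big)\,.
\end{equation}
\end{lem}
\begin{proof}
The function $G$ is the multilinear extension of the submodular function $X\mapsto\E[f(R(x)\cup X)]$. Take $X_o$ from Lemma~\ref{lem:swap}(c). Since $X_o\subseteq A$ and $o\notin X_o$, for every $p\in(0,1]$ we have
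\[
p\,\partial_oG(p\one_A)\le p\,\partial_oG(p\one_{X_o})=G(p\one_{X_o+o})-G(p\one_{X_o})\,.
\]
For $p=P$, the right hand side has expectation $\phi(o\mid X_o)$. Summing over $o\in O$ gives~\eqref{eq:grad}.

Next, let $g(p):=G(p\one_A)-F(x)$. This function is concave and $g(0)=0$, so $g(p)/p$ is nonincreasing. If $P'$ is an independent copy of $P$, then
\[
PP'\,\big(q(P)-q(P')\big)\Big(\frac{g(P)}{P}-\frac{g(P')}{P'}\Big)\le0\,.
\]
Expanding and taking expectations gives $\E[P]\,\E[q(P)g(P)]\le\E[Pq(P)]\,\E[g(P)]$. Finally, $\E[g(P)]=\phi(A)$, and Lemma~\ref{lem:swap}(b) gives~\eqref{eq:cheb}.
\end{proof}

\begin{lem}
\label{lem:monotone}
Suppose that $f$ is monotone, and run Algorithm~\ref{alg:swap} with $\phi=\phi_{x,P}$. Then
\[
\E[P]\,\big(\OPT-F(x)\big)\le(1+\beta)W+\frac{\E[P^2]}{\E[P]}\Big(W+\frac{W-W_0}{\beta}\Big)\,.
\]
\end{lem}
\begin{proof}
Let $z=p\one_A$. By monotonicity, concavity along nonnegative directions, and $\partial_oG\ge0$,
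\[
\OPT\le G(z\oplus\one_O)\le G(z)+\sum_{o\in O}(1-z_o)\,\partial_oG(z)\le G(z)+\sum_{o\in O}\partial_oG(z)\,.
\]
Multiply by $p$, set $p=P$, and take expectations. Then apply~\eqref{eq:grad}, and apply~\eqref{eq:cheb} with $q(p)=p$.
\end{proof}

\begin{algorithm}[!ht]
\caption{~Simple $k$-pass algorithm for monotone functions}
\label{alg:simple}
\begin{algorithmic}[1]
\State $\delta\gets1/k$ and $B\gets\emptyset$
\For{$i=1$ to $k$}
\State $x_i\gets(i-1)\delta\one_B$
\State In pass $i$: $S\gets\textsc{Swap-Pass}(\phi_{x_i,\delta},\emptyset,\sqrt\delta)$
\State $B\gets\textsc{Merge}(B,S,1/i)$
\EndFor
\State Return $B$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:simple}
For monotone $f$ and $\eta=0$, Algorithm~\ref{alg:simple} is a $k$-pass algorithm with approximation ratio $1-(1-(\sqrt k+1)^{-2})^k=1-1/e-O(1/\sqrt k)$.
\end{theorem}
\begin{proof}
In pass $i$, Lemma~\ref{lem:monotone} with $W_0=0$ gives $\delta(\OPT-F(x_i))\le(1+\sqrt\delta)^2W$. By Lemma~\ref{lem:swap}(a),
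\[
F(x_i\oplus\delta\one_S)\ge F(x_i)+W\ge F(x_i)+\frac{\OPT-F(x_i)}{(\sqrt k+1)^2}\,.
\]
Let $x_{k+1}$ be the indicator vector of the output. Given the run up to the end of pass $i$, Lemma~\ref{lem:merge} and monotonicity give $\E[F(x_{i+1})]\ge F(x_i+\delta\one_S)\ge F(x_i\oplus\delta\one_S)$. So each pass multiplies $\E[\OPT-F(x_i)]$ by at most $1-(\sqrt k+1)^{-2}$.
\end{proof}

\section{Improved Multi Pass Algorithm}
\label{sec:main}

This section contains the main result. From now on, $\delta:=1/(k+1)$, and the step is
\begin{equation}
\label{eq:step}
P:=1-(1-\delta)^\tau\,,\qquad\text{where }\Pr[\tau=j]=2^{-j}\text{ for }j=1,2,\ldots\,.
\end{equation}
Thus $x\oplus P\one_S$ is the result of adding $\delta\one_S$ to $x$, using $\oplus$, a total of $\tau$ times. Algorithm~\ref{alg:main} values the support set with this random step and carries the set from one pass to the next. It still merges only one step of size $\delta$ after each pass, except after the last one.

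\begin{algorithm}[!ht]
\caption{~Improved $k$-pass algorithm for monotone functions}
\label{alg:main}
\begin{algorithmic}[1]
\State $\beta\gets3/(k+2)$, $B_0\gets\emptyset$, and $S_0\gets\emptyset$
\For{$i=1$ to $k$}
\State $x_i\gets(i-1)\delta\one_{B_{i-1}}$
\State In pass $i$: $S_i\gets\textsc{Swap-Pass}(\phi_{x_i,P},S_{i-1},\beta)$
\State If $i<k$, then $B_i\gets\textsc{Merge}(B_{i-1},S_i,1/i)$.
\EndFor
\State Return $\textsc{Merge}(B_{k-1},S_k,2\delta)$.
\end{algorithmic}
\end{algorithm}

\subsection*{Setting up a potential that carries over between passes}

We measure a pair $(x,S)$ by $L$ at the end of a pass and by $\Psi$ at the start of a pass, where
\begin{align*}
L(x,S)&:=F(x)+\phi_{x,P}(S)=\E_P[F(x\oplus P\one_S)]\,,\\
\Psi(x,S)&:=F(x)+\tfrac12\phi_{x,P}(S)=\tfrac12F(x)+\tfrac12L(x,S)\,.
\end{align*}
The reason for choosing a geometric distribution is the following identity.

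\begin{note}
\label{obs:shift}
For all $x$ and $S$, we have $L(x,S)=\Psi(x\oplus\delta\one_S,S)$.
\end{note}
To verify it, let $x':=x\oplus\delta\one_S$. With probability $1/2$, we have $\tau=1$ and $x\oplus P\one_S=x'$. Conditioned on $\tau>1$, the variable $\tau-1$ has the same distribution as $\tau$, so $x\oplus P\one_S$ has the unconditional distribution of $x'\oplus P\one_S$. Hence $L(x,S)=F(x')/2+L(x',S)/2$.

The same argument gives the moments of $P$.

\begin{note}
\label{obs:moments}
We have $\E[P]=2/(k+2)$ and $\E[P^2]/\E[P]\le3/(k+2)$.
\end{note}
Indeed, $P$ is distributed as $\delta+(1-\delta)\xi P$, where $\xi\in\{0,1\}$ is an independent fair coin. Let $\mu:=\E[P]$. Then $\mu=\delta+(1-\delta)\mu/2$, so $\mu=2\delta/(1+\delta)=2/(k+2)$. Also, $\E[P^2]=\delta^2+\delta(1-\delta)\mu+(1-\delta)^2\E[P^2]/2$. Substituting $\delta^2=\delta(1+\delta)\mu/2$ and solving,
\[
\frac{\E[P^2]}{\mu}=\frac{\delta(3-\delta)}{1+2\delta-\delta^2}\le\frac{3\delta}{1+\delta}=\frac3{k+2}\,.
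\]

The next lemma shows that half of the starting value of the support set is recovered in a pass. We will use it again in Section~\ref{sec:nonmon}.

\begin{lem}
\label{lem:recover}
Run Algorithm~\ref{alg:swap} with $\phi=\phi_{x,P}$. Suppose that a real number $T$ and $\theta>0$ satisfy
\begin{equation}
\label{eq:hyp}
2\theta\,\big(T-F(x)\big)\le(1+6\theta)W+(W-W_0)\,.
\end{equation}
Then, for $\lambda:=\theta/(1+5\theta)$,
\[
L(x,\Snew)\ge\lambda T+(1-\lambda)\Psi(x,\Sold)-r\eta\,.
\]
\end{lem}
\begin{proof}
Since $W\ge W_0$, the right hand side of~\eqref{eq:hyp} is at most
\[
(1+6\theta)W+(1+4\theta)(W-W_0)=(2+10\theta)W-(1+4\theta)W_0\,.
\]
Dividing by $2+10\theta$, we get $W\ge\lambda(T-F(x))+(1-\lambda)W_0/2$. Therefore
\begin{align*}
L(x,\Snew)&\ge F(x)+W-r\eta&&\text{by Lemma~\ref{lem:swap}(a),}\\
&\ge\lambda T+(1-\lambda)\big(F(x)+W_0/2\big)-r\eta\\
&\ge\lambda T+(1-\lambda)\Psi(x,\Sold)-r\eta&&\text{because $W_0\ge\phi(\Sold)$.}\qedhere
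\end{align*}
\end{proof}

We now bound the effect of a pass and the effect of a merge in Algorithm~\ref{alg:main}.

\begin{lem}
\label{lem:pass}
If $f$ is monotone, then for $1\le i\le k$,
\[
\OPT-L(x_i,S_i)\le\Big(1-\frac1{k+7}\Big)\big(\OPT-\Psi(x_i,S_{i-1})\big)+r\eta\,.
\]
\end{lem}
\begin{proof}
Let $\theta:=1/(k+2)$, so $\beta=3\theta$. By Lemma~\ref{lem:monotone} and Observation~\ref{obs:moments},
\[
2\theta\,\big(\OPT-F(x_i)\big)\le(1+3\theta)W+3\theta\Big(W+\frac{W-W_0}{3\theta}\Big)=(1+6\theta)W+(W-W_0)\,.
\]
This is~\eqref{eq:hyp} with $T=\OPT$. Apply Lemma~\ref{lem:recover}, where now $\lambda=1/(k+7)$.
\end{proof}

\begin{lem}
\label{lem:carry}
If $f$ is monotone, then $\E[\Psi(x_{i+1},S_i)]\ge\E[L(x_i,S_i)]$ for $1\le i<k$.
\end{lem}
\begin{proof}
Condition on the run up to the end of pass $i$. The function $\Psi(\cdot,S_i)$ is the multilinear extension of $X\mapsto\E[f(X\cup Y)]$, where $Y$ is empty with probability $1/2$ and is $R(P\one_{S_i})$ otherwise. This set function is monotone and submodular. So
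\begin{align*}
\E[\Psi(i\delta\one_{B_i},S_i)]
&\ge\Psi(x_i+\delta\one_{S_i},S_i)&&\text{by Lemma~\ref{lem:merge} with $c=i\delta$ and $v=0$,}\\
&\ge\Psi(x_i\oplus\delta\one_{S_i},S_i)&&\text{by monotonicity,}\\
&=L(x_i,S_i)&&\text{by Observation~\ref{obs:shift}.}\qedhere
\end{align*}
\end{proof}

Putting the two lemmas together gives the main theorem.

\begin{theorem}
\label{thm:main}
For every $k\ge1$ and monotone $f$, Algorithm~\ref{alg:main} makes $k$ passes and stores at most $2r+1$ elements. For $\eta=0$, its approximation ratio is at least
\[
1-\Big(1-\frac1{k+7}\Big)^k\ge1-\frac1e-\frac7{ek}\,.
\]
For $\eta>0$, the guarantee on the expected value of the output drops by at most $kr\eta$.
\end{theorem}
\begin{proof}
At any time, the algorithm needs only the current main solution, the current support set, and the arriving element. This gives the bound on storage.

We have $\Psi(x_1,S_0)=f(\emptyset)\ge0$. By Lemmas~\ref{lem:pass} and~\ref{lem:carry} and induction on $i$,
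\[
\E[\OPT-L(x_i,S_i)]\le\Big(1-\frac1{k+7}\Big)^i\OPT+ir\eta\,.
\]
Let $I$ be the output, and condition on the run up to the end of pass $k$. Since $1-2\delta=(k-1)\delta$,
\begin{align*}
\E[f(I)]&\ge F(x_k+2\delta\one_{S_k})&&\text{by Lemma~\ref{lem:merge} with $c=1$,}\\
&\ge F(x_k\oplus\E[P]\one_{S_k})&&\text{by monotonicity and $\E[P]\le2\delta$,}\\
&\ge L(x_k,S_k)&&\text{because $p\mapsto F(x_k\oplus p\one_{S_k})$ is concave.}
\end{align*}
This proves the ratio. For the last inequality of the theorem, use $e^a\le1/(1-a)$ with $a=7/(k+7)$:
\[
\Big(1-\frac1{k+7}\Big)^k\le e^{-k/(k+7)}=\frac{e^{7/(k+7)}}e\le\frac1e\Big(1+\frac7k\Big)\,.\qedhere
\]
\end{proof}

\section{Multi Pass Algorithm for Non-Monotone Functions}
\label{sec:nonmon}

Now $f$ is any nonnegative submodular function, and $k\ge2$. Observations~\ref{obs:shift} and~\ref{obs:moments} and Lemmas~\ref{lem:swap}, \ref{lem:general}, and~\ref{lem:recover} did not use monotonicity. As in~\cite{fns}, we must keep every coordinate of $x$ well below $1$. Merging would make the coordinates larger, so Algorithm~\ref{alg:nonmon} stores all support sets and merges them only at the end.

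\begin{algorithm}[!ht]
\caption{~$k$-pass algorithm for non-monotone functions}
\label{alg:nonmon}
\begin{algorithmic}[1]
\State $\beta\gets3/(k-1)$, $x_1\gets0$, $S_0\gets\emptyset$, and $B\gets\emptyset$
\For{$i=1$ to $k$}
\State In pass $i$: $S_i\gets\textsc{Swap-Pass}(\phi_{x_i,P},S_{i-1},\beta)$
\State $x_{i+1}\gets x_i\oplus\delta\one_{S_i}$
\EndFor
\State For $i=1$ to $k-1$, set $B\gets\textsc{Merge}(B,S_i,1/i)$. Then set $I\gets\textsc{Merge}(B,S_k,2\delta)$.
\State $y\gets x_k\oplus\E[P]\one_{S_k}$ and $\bar y\gets\delta\sum_{i<k}\one_{S_i}+2\delta\one_{S_k}$ \Comment{$y\le\bar y$}
\State Keep each $u\in I$ independently with probability $y_u/\bar y_u$, and return the result.
\end{algorithmic}
\end{algorithm}

\begin{lem}
\label{lem:nonmon}
Let $\lambda:=1/(k+4)$. For $1\le i\le k$,
\[
L(x_i,S_i)\ge\lambda\Big((1-\delta)^{i-1}-\frac6{k+2}\Big)\OPT+(1-\lambda)\Psi(x_i,S_{i-1})-r\eta\,.
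\]
\end{lem}
\begin{proof}
Write $x:=x_i$ and $\sigma:=(1-\delta)^{i-1}$. Every coordinate of $x$ is at most $1-\sigma$. Let $G(z):=F(x\oplus z)$, fix $p\in(0,1)$, and let $z:=p\one_A$. The vector $z':=z+(1-p)\one_O$ lies in $[0,1]^N$.

The coordinates of $x\oplus z'$ are at least $1-p$ on $O$ and at most $1-\sigma(1-p)$ outside $O$. So for every threshold $t$ with $1-\sigma(1-p)<t\le1-p$, the level set in Observation~\ref{obs:facts}(ii) is exactly $O$. As $f$ is nonnegative, $G(z')\ge(\sigma(1-p)-p)\,\OPT$. By concavity along $\one_O$,
\[
(1-p)\sum_{o\in O}\partial_oG(z)\ge G(z')-G(z)\ge\big(\sigma(1-p)-p\big)\OPT-G(z)\,.
\]
Multiplying by $q(p):=p/(1-p)$, we get
\begin{equation}
\label{eq:nm}
p\sum_{o\in O}\partial_oG(p\one_A)\ge\big(\sigma p-p\,q(p)\big)\OPT-q(p)\,G(p\one_A)\,.
\end{equation}
Let $\theta:=1/(k-1)$, so $\beta=3\theta$. By~\eqref{eq:step}, and since $\delta<1/2$,
\[
\E[q(P)]=\sum_{j\ge1}\big(2(1-\delta)\big)^{-j}-1=\frac{2\delta}{1-2\delta}=2\theta\,.
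\]
Since $p\,q(p)=q(p)-p$, we also have $\E[Pq(P)]=2/(k-1)-2/(k+2)=3\theta\,\E[P]$. Set $p=P$ in~\eqref{eq:nm}, take expectations, and apply both parts of Lemma~\ref{lem:general}. This gives
\[
\E[P]\,(\sigma-3\theta)\,\OPT-2\theta F(x)\le(1+6\theta)W+(W-W_0)\,.
\]
Moreover,
\[
\E[P]\,(\sigma-3\theta)=2\theta\cdot\frac{(k-1)\sigma-3}{k+2}\ge2\theta\Big(\sigma-\frac6{k+2}\Big)\,.
\]
So~\eqref{eq:hyp} holds with $T=(\sigma-6/(k+2))\OPT$. Since $\theta/(1+5\theta)=1/(k+4)$, Lemma~\ref{lem:recover} finishes the proof.
\end{proof}

\begin{theorem}
\label{thm:nonmon}
For every $k\ge2$ and nonnegative submodular $f$, Algorithm~\ref{alg:nonmon} makes $k$ passes and stores at most $kr+1$ elements. For $\eta=0$, its approximation ratio is at least $1/e-5.3/k$. For $\eta>0$, the guarantee on the expected value of the output drops by at most $kr\eta$.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:shift}, $\Psi(x_{i+1},S_i)=L(x_i,S_i)$, and $\Psi(x_1,S_0)=f(\emptyset)\ge0$. Unrolling Lemma~\ref{lem:nonmon},
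\[
L(x_k,S_k)\ge\lambda\sum_{i=1}^k(1-\lambda)^{k-i}\Big((1-\delta)^{i-1}-\frac6{k+2}\Big)\OPT-kr\eta\,.
\]
We have $\lambda\le\delta$ and $(1-\delta)^k\ge1/e$. So $(1-\lambda)^{k-i}(1-\delta)^{i-1}\ge1/e$ for every $i$, and $\lambda\sum_i(1-\lambda)^{k-i}=1-(1-\lambda)^k\le1-1/e$. The coefficient of $\OPT$ is therefore at least
\[
\frac k{e(k+4)}-\frac{6(1-1/e)}{k+2}\ge\frac1e-\frac{6-2/e}k\ge\frac1e-\frac{5.3}k\,.
\]

It remains to analyze the rounding, for which we condition on $S_1,\ldots,S_k$. By concavity, $F(y)\ge L(x_k,S_k)$. Let $h(X)$ be the expected value of $f$ on the set obtained by keeping each $u\in X$ with probability $y_u/\bar y_u$, where $0/0:=0$. The function $h$ is submodular by Observation~\ref{obs:facts}(iii), and its multilinear extension satisfies $H(\bar y)=F(y)$. Apply Lemma~\ref{lem:merge} to each of the $k$ merges, taking $v$ to be the part of $\bar y$ that comes from the sets not yet merged. We get $\E[h(I)]\ge H(\bar y)=F(y)$. The output is a subset of $I$, so it is independent, and its expected value is $\E[h(I)]$.
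\end{proof}

\appendix
\section{Polynomial Time Implementation}
\label{sec:sampling}

Exact weights can be computed from the stored elements, but this takes exponential time. Here we estimate them by sampling. We count arithmetic operations and biased coin flips at unit cost.

\begin{theorem}
\label{thm:poly}
For every $\eps\in(0,1)$, there are algorithms with expected running time polynomial in $n$ and $1/\eps$ that compute
\begin{itemize}
\item a $(1-1/e-\eps)$-approximation for monotone $f$, using $\lceil3/\eps\rceil$ passes and $2r+1$ stored elements, and
\item a $(1/e-\eps)$-approximation for nonnegative $f$, using $\lceil6/\eps\rceil$ passes and $O(r/\eps)$ stored elements.
\end{itemize}
Both algorithms keep $O(1)$ numbers per stored element.
\end{theorem}
\begin{proof}
Let $\gamma:=\eps/10$, and let $k$ be the stated number of passes. We implement $\textsc{Weigh}(u,S)$ in Algorithms~\ref{alg:main} and~\ref{alg:nonmon} as follows. A \emph{sample} draws $P$, then draws $R=R(x\oplus P\one_S)$, and returns $P\cdot f(u\mid R)$. Since $u\notin S$, its expectation is $\phi_{x,P}(u\mid S)$.

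Let $\Lambda$ be the maximum of $f(\emptyset)$ and the values $f(\{a\})$ over all stored elements $a$, including $u$. There are no loops, so $\Lambda\le\OPT$. We have $|R|\le kr$. By submodularity and nonnegativity, $f(u\mid R)\le\Lambda$ and $f(u\mid R)\ge-f(R)\ge-(kr+1)\Lambda$. In particular, all samples are $0$ if $\Lambda=0$.

Let $\zeta:=\gamma\Lambda/(4kr)$. By Hoeffding's inequality, the average of $O(k^4r^4\gamma^{-2}\log(kn/\gamma))$ fresh samples is within $\zeta$ of the expectation, except with probability $\gamma/(4kn)$. We return this average plus $\zeta$; only a running sum has to be stored. When the estimate succeeds, the weight is valid for $\eta:=\gamma\,\OPT/(2kr)$. The algorithm does not need to know $\eta$.

Compare the real run with an ideal run that uses the same coins but replaces every failed estimate by the exact marginal value. Theorems~\ref{thm:main} and~\ref{thm:nonmon} apply to the ideal run, with an additional loss of $kr\eta=\gamma\,\OPT/2$. There are at most $k(n+r)\le2kn$ estimates, so the two runs differ with probability at most $\gamma/2$. Both outputs have values in $[0,\OPT]$. Hence the real run loses at most $\gamma$ in the ratio, compared with exact weights.

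Finally, $7/(ek)+\gamma\le\eps$ for $k=\lceil3/\eps\rceil$, and $5.3/k+\gamma\le\eps$ for $k=\lceil6/\eps\rceil$.
\end{proof}

\end{document}
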